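\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\name}[1]{\textup{\textsc{[#1]}}\newline}

\title{Planar cycle-extendable graphs via odd faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph with at least one edge is \emph{matching covered} if its
perfect matchings cover all of its edges. It is \emph{cycle-extendable} if,
in addition, deleting the vertices of any even cycle leaves a graph with a
perfect matching. Dalwadi, Pause, Diwan and Kothari, 2025, showed that the
planar cycle-extendable graphs are, up to series and parallel reductions,
$K_2$ and the members of four infinite families. Their proof uses tight cut
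decompositions, a theorem of Carvalho and Little, the brick generation
theorem of Norine and Thomas, and an induction that examines each family in
turn.

We give a short direct proof that needs only Menger's Theorem and basic facts
about plane graphs. The idea is to count the odd faces at a vertex. If no
vertex lies on three odd faces, then the graph is a generalized prism.
Otherwise, deleting such a vertex leaves a cycle with chords, and the chords
determine which of the other three families the graph belongs to.
\end{abstract}

\section{Cycle-extendability}

Graphs are finite and loopless, and undefined terms are as in~\cite{BM}. A
path, cycle or face is \emph{odd} or \emph{even} according to its length. A
connected graph with at least one edge is \emph{matching covered} if every
edge belongs to a perfect matching. A cycle $C$ of a graph $G$ is
\emph{conformal} if $G-V(C)$ has a perfect matching, and a matching covered
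graph is \emph{cycle-extendable} if all of its even cycles are conformal.

The bipartite planar cycle-extendable graphs were described by Guo and
Zhang~\cite{GZ} and by Zhang and Li~\cite{ZL}, and the claw-free planar ones
by Zhang, Wang and Yuan~\cite{ZWY}. Dalwadi, Pause, Diwan and
Kothari~\cite{DPDK} settled the planar case in full; their result is the
equivalence of (i) and (iii) in our Main Theorem~(\ref{thm:main}). Gorsky and
Kuske~\cite{GK} have since treated the bipartite graphs that are Pfaffian or
cubic.

The only proof of the planar characterization known to us is the original one,
which has three stages. First, tight cut decompositions~\cite{Lov} and a
theorem of Carvalho and Little~\cite{CL} reduce the case of minimum degree at
least three to bricks. Second, the bricks are determined using the generation
theorem of Norine and Thomas~\cite{NT}. Third, vertices of degree two are
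handled by induction; this requires, for each of the four families, a
catalogue of cycles and an analysis of the ways to split a vertex. The proof
given here needs none of these stages. It works in one fixed plane graph and
reads the four families off its odd faces.

Several elementary ideas are borrowed, and we prove each of them where it is
used. Lemma~\ref{lem:theta} is due to Zhang and Li~\cite{ZL} and,
independently, to Pause (see~\cite{DPDK}). Lemma~\ref{lem:bicycle}, the use of
even cycles that isolate a vertex, and the method of
Proposition~\ref{prop:converse} come from~\cite{DPDK}. In the claw-free
setting, Zhang, Wang and Yuan~\cite{ZWY} compare parities of paths across a
$2$-vertex-cut, and they study the odd cycle surrounding a vertex together
with its chords; both ideas reappear below. The second half of the proof of
Lemma~\ref{lem:sides} is close to the bipartite theory of~\cite{GZ,ZL}. Our
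contribution is the classification of vertices in Lemma~\ref{lem:types} and
the two arguments that it makes possible.

\bigskip
\noindent\textbf{Organization of this paper}
\bigskip

Section~\ref{sec:irr} fixes the hypotheses. In Section~\ref{sec:k23}, we
exclude two configurations and show that the graph is a subdivision of a
$3$-connected graph. In Section~\ref{sec:faces}, we sort its vertices by the
number of odd faces that contain them. In Section~\ref{sec:families}, we
define the four families and prove the Main Theorem.

\subsection{Irreducible graphs}\label{sec:irr}

A graph is \emph{irreducible} if it is simple and no two vertices of degree
two are adjacent. As observed in~\cite{DPDK}, the study of cycle-extendability
reduces to such graphs: one deletes parallel edges, and replaces paths of
length three whose internal vertices have degree two by single edges.

We shall use cycle-extendability only through the following consequence.
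\begin{equation}\tag{$*$}\label{star}
\text{For each even cycle $C$, every component of $G-V(C)$ has even order.}
\end{equation}
A \emph{candidate} is a plane irreducible matching covered graph, other than
$K_2$, that satisfies~\eqref{star}. \emph{Throughout
Sections~\ref{sec:k23}, \ref{sec:faces}, \ref{sec:nojunction}
and~\ref{sec:junction}, the graph $G$ is a candidate.}

Any two adjacent edges of $G$ lie on an even cycle, which is found in the
symmetric difference of two perfect matchings, one through each edge. Hence
$G$ is $2$-connected. Each face of a $2$-connected plane graph is bounded by a
cycle, and we identify the face with this cycle.

\section{$K_{2,3}$-freeness}\label{sec:k23}

\subsection{Planarity: there is no even theta}

An \emph{even theta}, also called a bisubdivision of $K_{2,3}$, is the union
of three internally disjoint even paths with the same two ends.

\begin{lem}\name{No Even Theta}\label{lem:theta}%
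The graph $G$ contains no even theta.
\end{lem}
\begin{proof}
An even theta has an odd number of vertices. Each of its three faces is
bounded by an even cycle, and so contains an even number of vertices of $G$ in
its interior, by~\eqref{star}. Thus $G$ would have odd order.
\end{proof}

A \emph{$3$-fan} from a vertex $v$ to a cycle $C$ that avoids $v$ consists of
three paths from $v$ to $C$ that meet each other only in $v$, and meet $C$
only in their last vertices. Among any three vertices of an even cycle, some
two are at even distance along it. So Lemma~\ref{lem:theta} gives the
following.

\begin{cor}\label{cor:fan}
The paths of a $3$-fan to an even cycle of $G$ cannot all have the same
parity.\qed
\end{cor}

\subsection{Irreducibility: $3$-connected up to subdivision}

A subgraph $H$ without isolated vertices is a \emph{side} if exactly two of
its vertices, its \emph{terminals}, are incident with edges outside $H$. Those
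edges form the \emph{opposite side}, which has the same terminals. In a
$2$-connected graph every side is connected, and an acyclic side is a path
between its terminals. In $G$, such a path has length at most two, by
irreducibility.

\begin{lem}\label{lem:sides}
Of any two opposite sides of $G$, one is a path.
\end{lem}
\begin{proof}
Let $H_1$ and $H_2$ be opposite sides with terminals $u$ and $v$. Some even
cycle contains an edge of each side at $u$. So there are $uv$-paths
$P_1\subseteq H_1$ and $P_2\subseteq H_2$ of equal parity. For any such pair,
$H_1-V(P_1)$ is a union of components of $G-V(P_1\cup P_2)$, whence
$|V(P_1)|\equiv|V(H_1)|\pmod 2$. Therefore the two sides cannot both contain a
$uv$-path of the other parity. We may thus assume that every $uv$-path of
$H_1$ has the parity of $P_2$.

Let $B:=H_1\cup P_2$; it inherits $2$-connectedness from $G$. By Menger's
Theorem, an odd cycle of $H_1$ could be joined to $u$ and $v$ by two disjoint
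paths, giving $uv$-paths of both parities in $H_1$. Hence $H_1$ is bipartite,
and so is $B$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:colour}
\text{two vertices joined by three internally disjoint paths of $B$ have
different colours.}
\end{equation}
In particular, $B$ contains no subdivision of $K_4$, since two of its four
cubic vertices would have the same colour.

Suppose that $H_1$ contains a cycle. Choose a minimal side $H\subseteq H_1$
that contains a cycle, and let $x$ and $y$ be its terminals. A cut vertex of
$H$ would split it into two smaller sides, one of them containing a cycle. So
$H$ is $2$-connected, and has two internally disjoint $xy$-paths $Q_1$ and
$Q_2$. The side of $B$ opposite to $H$ supplies a third, so $Q_1$ and $Q_2$
are odd by~\eqref{eq:colour}. No path of $H-x-y$ joins $Q_1$ to $Q_2$, as it
would complete a subdivision of $K_4$ in $B$. Consequently $H$ splits into two
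smaller sides with terminals $x$ and $y$, one containing $Q_1$ and the other
$Q_2$. By minimality they are acyclic, so they are $Q_1$ and $Q_2$ themselves.
Being odd and of length at most two, these paths are parallel edges, a
contradiction. Thus $H_1$ is a path.
\end{proof}

A \emph{branch vertex} is a vertex of degree at least three. A \emph{thread}
is a path between two branch vertices whose internal vertices have degree two.
It has length one or two, and is called \emph{short} or \emph{long}
accordingly. Since $G$ is irreducible, it is not a cycle. Let $\widehat G$ be
the plane graph obtained by replacing each thread by an edge.

\begin{cor}\label{cor:3conn}
The graph $\widehat G$ is simple and $3$-connected.
\end{cor}
\begin{proof}
The graph $\widehat G$ has no cut vertex and has minimum degree at least
three. By Lemma~\ref{lem:sides}, one of any two opposite sides of $\widehat G$
is a single edge. If $\widehat G$ has just two vertices, it follows that it
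has three edges; then $G$ is $K_{2,3}$ or $K_4$ minus an edge, and neither is
matching covered. Otherwise, a pair of parallel edges or a $2$-vertex-cut
would give opposite sides with at least two edges each.
\end{proof}

\subsection{$3$-connectedness: there is no mixed bicycle}

\begin{lem}\name{No Mixed Bicycle}\label{lem:bicycle}%
Every odd cycle of $G$ meets every even cycle of $G$.
\end{lem}
\begin{proof}
Suppose that an odd cycle $Q$ and an even cycle $C$ are disjoint. Menger's
Theorem, applied in $\widehat G$, gives three disjoint paths from $Q$ to $C$.
Two of them end at even distance along $C$. These two, together with one of
the two arcs of $Q$ between them, form an even path. This path and $C$ form an
even theta.
\end{proof}

\section{Odd faces at a vertex}\label{sec:faces}

Let $v$ be a branch vertex. Since $\widehat G-v$ is $2$-connected, its face
that contains $v$ is bounded by a cycle. The corresponding cycle of $G$ is the
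\emph{rim} of $v$. The threads at $v$, its \emph{spokes}, end at distinct
vertices of the rim and divide it into paths called \emph{sectors}. Each face
at $v$ consists of a sector and the two spokes to its ends. The following
facts are immediate from this description.
\begin{enumerate}[(F1)]
\item The length of the rim has the same parity as the number of odd faces at
$v$.
\item Two faces at $v$ intersect in precisely one spoke if they are
consecutive at $v$, and in $v$ alone otherwise. A thread with both ends on a
face is part of that face.
\item A run of consecutive faces at $v$ that omits at least one face is
bounded by a cycle, whose length has the same parity as the number of odd
faces in the run. This cycle contains both ends of each spoke interior to the
run, but not the spoke itself.
\end{enumerate}

\begin{lem}\label{lem:long}
An even cycle that contains both ends of a long thread contains the thread.
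Consequently, every long thread lies on one odd face and one even face.
\end{lem}
\begin{proof}
Otherwise, deleting the vertices of the cycle would isolate the middle vertex
of the thread, contrary to~\eqref{star}. For the second statement, apply (F3)
to the two faces that contain the thread.
\end{proof}

\begin{lem}\name{Three Types of Vertices}\label{lem:types}%
Every vertex $v$ of $G$ is of one of the following types:
\begin{enumerate}[(i)]
\item $v$ lies on exactly one odd face;
\item $v$ lies on exactly two odd faces, has degree three, and has a long
spoke;
\item $v$ lies on at least three odd faces, and all of its spokes are short.
\end{enumerate}
\end{lem}
\begin{proof}
A vertex of degree two has type (i) by Lemma~\ref{lem:long}. So let $v$ be a
branch vertex with rim $L$.

Suppose that $v$ lies on zero or two odd faces, so that $L$ is even. The
component of $G-V(L)$ containing $v$ consists of $v$ and the middle vertices
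of the long spokes. By~\eqref{star}, the number of long spokes is odd. By
Corollary~\ref{cor:fan}, at most two spokes are long and at most two are
short. Hence $v$ has one long spoke and two short ones. The long spoke lies on
an odd face, so $v$ has type (ii).

Suppose that $v$ lies on at least three odd faces. Given a spoke, go around
$v$ from it in each direction, up to and including the first odd face. The
resulting run contains exactly two odd faces, and omits a third. By (F3) and
Lemma~\ref{lem:long}, the spoke is short.
\end{proof}

We call a vertex of type (iii) a \emph{junction}.

\section{Planar cycle-extendable irreducible graphs}\label{sec:families}

\subsection{Half biwheels and the four families}

The definitions in this subsection are those of~\cite{DPDK}. A \emph{half
biwheel} consists of a path $s_0s_1\ldots s_{2m}$ with $m\ge0$, which we call
its \emph{spine}, and a \emph{hub} adjacent to $s_0,s_2,\ldots,s_{2m}$. Its
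\emph{corners} are $s_0$ and $s_{2m}$. When $m=0$, it is $K_2$ and its corners
coincide. Below, a half biwheel $H_i$ has hub $h_i$ and corners $u_i$ and
$v_i$. The graphs $H_i$ are disjoint, $k\geq 3$ is odd, and indices are read
modulo $k$ in the first two families.

\begin{description}
\item[Generalized prisms $\G_0$.] Take half biwheels $H_0,\ldots,H_{k-1}$. In
each $H_i$, regard the hub as a trivial path. Call one of the hub and the
spine the upper path, with ends $w_i$ and $x_i$, and call the other the lower
path, with ends $z_i$ and $y_i$. Add the pairs of edges
$R_i:=\{x_iw_{i+1},\,y_iz_{i+1}\}$.

\item[Generalized wheels $\G_1$.] Take half biwheels $H_0,\ldots,H_{k-1}$,
identify their hubs, and add the edges $v_iu_{i+1}$.

\item[Double half biwheels $\G_2$.] Take half biwheels $H_0$ and $H_1$, both
different from $K_2$. Add $R_0:=\{h_0h_1,\,v_0v_1\}$ and
$R_1:=\{u_0h_1,\,h_0u_1\}$.

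\item[Hexagon half biwheels $\G_3$.] Take a hexagon
$H_0:=c_0c_1c_2c_3c_4c_5c_0$ and a half biwheel $H_1$. Add
$R_0:=\{c_4h_1,\,c_1v_1\}$ and $R_1:=\{c_3h_1,\,c_0u_1\}$.
\end{description}

\begin{prop}\label{prop:converse}
If $J\in\G_0\cup\G_1\cup\G_2\cup\G_3$, then every even cycle $C$ of $J$ is
conformal.
\end{prop}
\begin{proof}
If $J\in\G_1$, then deleting the common hub leaves an odd cycle. So $C$
contains the hub, and $J-V(C)$ is empty or a path of even order.

In the other families, we claim that for each pair $R_i$ there is a
$2$-colouring of $V(J)$ whose monochromatic edges are precisely those of
$R_i$. It suffices to specify how the bipartite pieces $H_j$ are coloured. In
$\G_0$, colour $w_j$ and $x_j$ by the parity of $j$, for $0\le j\le k-1$. This
works for $R_{k-1}$ because $k$ is odd, and the other pairs are symmetric. In
$\G_2$, give $h_0$ and $h_1$ the same colour, and in $\G_3$, give $c_4$ and
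$h_1$ the same colour. This works for $R_0$, and exchanging the colours on
$H_1$ works for $R_1$. The claim implies that $C$ contains both or neither of
the edges of each pair.

We now check that $H_i-V(C)$ has a perfect matching for each piece $H_i$. This
is clear if $C$ avoids $H_i$, so assume otherwise. Exactly two pairs attach to
$H_i$.

Let $H_i$ be a half biwheel. One pair attaches at $h_i$ and $u_i$, and the
other at $h_i$ and $v_i$. If $C$ uses neither, then $C\subseteq H_i$. If it
uses one, then $C\cap H_i$ is a path from the hub to a corner. If it uses
both, then $C\cap H_i$ consists of the hub and the spine. In each case
$V(C)\cap V(H_i)$ consists of the hub and a subpath of the spine, possibly
trivial, whose ends are adjacent to the hub. What remains is at most two
paths, each of even order.

Let $H_i$ be the hexagon. If $C$ uses neither pair, then $C=H_i$. If it uses
one, then $C\cap H_i$ joins two antipodal vertices, and two adjacent vertices
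remain. If it uses both, then it contains $c_3h_1c_4$. Not being a triangle,
it then contains $c_2$ and $c_5$, and hence all six vertices.
\end{proof}

\subsection{No junction implies generalized prism}\label{sec:nojunction}

\begin{prop}\label{prop:prism}
If $G$ has no junction, then $G\in\G_0$.
\end{prop}
\begin{proof}
\emph{Step 1: there are exactly two odd faces.}
The number of odd faces is even, and it is positive by Lemma~\ref{lem:types}.
Suppose that it is at least four.

Every vertex lies on a unique odd face or, if it has type (ii), on a unique
even face. In the vertex--face incidence graph of $G$, which is planar,
contract each vertex into that unique face. By Lemma~\ref{lem:bicycle}, each
odd face becomes adjacent to each even face. Since $K_{3,3}$ is nonplanar,
there are at most two even faces. It follows that branch vertices of type (i),
like those of type (ii), have degree three and lie on an even face. By (F2),
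two faces that meet therefore intersect in exactly one thread.

Let $F'$ be an even face. By (F2), some branch vertex is not on $F'$. It lies
on at most one even face, so it has type (ii). Its long spoke lies on an odd
face $A$ and on an even face $F\ne F'$. Now let $D\neq A$ be an odd face. It
meets both $F$ and $F'$, by Lemma~\ref{lem:bicycle}. It also meets $A$:
otherwise, the symmetric difference of $A$, $F$ and $D$ would be an even cycle
that contains the ends of the long thread $A\cap F$ but not the thread itself,
contrary to Lemma~\ref{lem:long}. So $D$ shares an edge with each of $A$, $F$
and $F'$. There are at least three choices for $D$, and we obtain a $K_{3,3}$
in the dual of $G$, a contradiction.

\smallskip
\emph{Step 2: the two odd faces, $A$ and $A'$, are disjoint.}
A common vertex would have type (ii). Then $A$ and $A'$ would share a spoke,
which is a single edge $e$ by Lemma~\ref{lem:long}. All faces of $G-e$ are
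even, so $G-e$ is bipartite; and the ends of $e$ have the same colour because
$A$ is odd. A perfect matching through an edge adjacent to $e$ shows that the
colour classes have equal size. But then no perfect matching contains $e$, a
contradiction.

\smallskip
\emph{Step 3: the structure of $G$.}
By Lemma~\ref{lem:types}, every vertex lies on $A$ or $A'$. By (F2), every
edge outside $A\cup A'$ joins $A$ to $A'$; call these edges \emph{rungs}. Each
face other than $A$ and $A'$ is even, and consists of two rungs, a path of $A$
and a path of $A'$. Each of these two paths is trivial or a thread. So the
pair of their lengths, the \emph{shape} of the face, is $(1,1)$, $(2,0)$,
$(0,2)$ or $(2,2)$.

Suppose that some face has shape $(2,2)$, or that faces of shapes $(2,0)$ and
$(0,2)$ share a rung. Then two disjoint rungs join the ends of a long thread
of $A$ to the ends of a long thread of $A'$. These rungs, the rest of $A$ and
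the rest of $A'$ form an even cycle that contradicts Lemma~\ref{lem:long}.

Let $k$ be the number of faces of shape $(1,1)$; it is odd because $A$ is odd.
Delete the $2k$ edges that these faces share with $A\cup A'$. This leaves $k$
pieces, each of which is a single rung, a run of faces of shape $(2,0)$, or a
run of faces of shape $(0,2)$. Thus each piece is a half biwheel with its hub
on one of $A$ and $A'$ and its spine on the other. If $k$ were $1$, the odd
face containing the hub would have length one. Hence $k\ge3$ and $G\in\G_0$.
\end{proof}

\subsection{A junction implies one of the other three families}
\label{sec:junction}

Suppose that $G$ has a junction. Let $h$ be a junction of maximum degree, and
let $L$ be its rim. All spokes of $h$ are short. Hence each sector has the
parity of its face, and $L$ is odd by~\eqref{star}. Orient $L$, and write
$L[s,t]$ for its arc from $s$ to $t$, which is trivial if $s=t$. An \emph{ear}
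is a path of $G-h$ that joins two distinct vertices of $L$ and has no other
vertex, and no edge, in $L$. The next lemma is illustrated in
Figure~\ref{fig:ear}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\draw (0,0) circle (1.6);
\node[dot,label=below:$h$] (h) at (0,0) {};
\foreach \n/\t in {pp/210,p/115,q/65,qq/330}
  {\node[dot] (\n) at (\t:1.6) {}; \draw (h)--(\n);}
\node[dot,label=left:$a$] (a) at (165:1.6) {};
\node[dot,label=right:$b$] (b) at (15:1.6) {};
\draw[very thick] (a) .. controls (-3,3.2) and (3,3.2) .. (b);
\node at (210:1.95) {$p'$}; \node at (115:1.9) {$p$};
\node at (65:1.9) {$q$};    \node at (330:1.95) {$q'$};
\node at (0,2.8) {$P$};     \node at (270:1.9) {$L$};
\node at (165:0.9) {\scriptsize odd};
\node at (90:1.15) {\scriptsize odd};
\node at (15:0.9) {\scriptsize odd};
\node at (270:1.0) {\scriptsize even faces};
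\end{tikzpicture}
\caption{an ear of the rim, which is oriented clockwise}\label{fig:ear}
\end{figure}

\begin{lem}\name{Ears of the Rim}\label{lem:ear}%
Every ear $P$ is odd. Moreover, its ends may be named $a$ and $b$ so that, for
some neighbours $p',p,q,q'$ of $h$ that are consecutive along $L$ (with
$p'=q'$ if $h$ has degree three):
\begin{enumerate}[(i)]
\item the odd sectors are precisely $L[p',p]$, $L[p,q]$ and $L[q,q']$;
\item $a\in L[p',p]-p'$ and $b\in L[q,q']-q'$, and the arcs $L[a,p]$ and
$L[q,b]$ are even.
\end{enumerate}
\end{lem}
\begin{proof}
As $L$ is odd, we may name the ends so that the cycle $C:=P\cup L[a,b]$ is
even. By Corollary~\ref{cor:fan}, the arc $L[a,b]$ contains at most two
neighbours of $h$. By Lemma~\ref{lem:bicycle}, every odd face at $h$ meets
$C$, so $L[a,b]$ meets every odd sector. There are at least three odd sectors,
whereas an arc that contains $j$ neighbours of $h$ meets at most $j+1$
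sectors. Hence $L[a,b]$ contains exactly two neighbours, say $p$ and then $q$,
and the three sectors that it meets are precisely the odd ones. This proves
(i), and locates $a$ and $b$.

If $L[a,p]$ were odd, then both $L[p',a]$ and $L[a,q]$ would be even. The path
$qhp'$ followed by $L[p',a]$ would then form an even theta with $C$. So
$L[a,p]$ is even and, by symmetry, so is $L[q,b]$. Thus $L[a,b]$ is odd, and
therefore so is $P$.
\end{proof}

We call $L[p,q]$ the \emph{middle sector} of the ear.

\begin{prop}\label{prop:junction}
If $G$ has a junction, then $G\in\G_1\cup\G_2\cup\G_3$.
\end{prop}
\begin{proof}
Suppose that some branch vertex other than $h$ is not on $L$. Menger's
Theorem, applied in $\widehat G$, gives a $3$-fan from it to $L$. The fan
avoids $h$, all of whose neighbours are on $L$. Two of its paths have the same
parity and form an even ear, contrary to Lemma~\ref{lem:ear}. Hence every
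thread that is neither a spoke nor part of $L$ is an ear; being odd, it is a
single edge. In other words, \emph{$G-h$ consists of $L$ and chords of $L$}.
The chords lie in the region of $L$ that does not contain $h$, so no two of
them cross.

If there is no chord, then every sector is a thread. The number of short
sectors is odd and at least three. Deleting their edges leaves that many half
biwheels with common hub $h$, so $G\in\G_1$.

Now let $ab$ be a chord, with $p',p,q,q'$ as in Lemma~\ref{lem:ear}. Each of
$p$ and $q$ lies on two odd faces at $h$. So Lemma~\ref{lem:types} and the
choice of $h$ give the following.
\begin{equation}\label{eq:end}
\text{If a chord ends at $p$ or $q$, then that end is a junction, and $h$ has
degree at least four.}
\end{equation}

We claim that all chords have the same middle sector. If $h$ has degree at
least four, then there is an even sector, and the claim follows from
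Lemma~\ref{lem:ear}(i). Suppose that $h$ has just three neighbours $p,q,r$,
and that the claim fails. Up to interchanging the two chords, we may assume
that a second chord $a'b'$ has middle sector $L[q,r]$. Then $a'\in L[p,q]-p$
and $b'\in L[r,p]-p$, and $L[r,b']$ is even. By~\eqref{eq:end}, $a'\ne q$, so
$a'$ is an internal vertex of $L[a,b]$. As chords do not cross,
$b'\in L[a,p]$. Also $b'\ne a$, because $L[r,a]$ is odd. So the odd cycle
$L[b',a']+a'b'$ has all of its vertices in the interior of $L[a,q]$. It is
therefore disjoint from the even cycle formed by $qhr$, $L[r,a]$, $ab$ and
$L[q,b]$. This contradicts Lemma~\ref{lem:bicycle} and proves the claim.

Thus every chord satisfies Lemma~\ref{lem:ear}(ii) for the same $p',p,q,q'$.
In particular, $L[p,q]$ and the even sectors are threads. So $L[p,q]$ is a
single edge, and $h$ and $L[q',p']$ form a half biwheel $H_1$ with hub
$h_1:=h$ and corners $u_1:=p'$ and $v_1:=q'$.

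\medskip
\noindent\textbf{Case 1: no chord ends at $p$ or $q$.}

Two chords, together with the even subpaths of $L[p',p]$ and $L[q,q']$ between
their ends, would form an even cycle disjoint from the triangle $hpq$. So $ab$
is the only chord. The even threads $L[a,p]$ and $L[q,b]$ have length two, and
the odd threads $L[p',a]$ and $L[b,q']$ are edges. Hence $G$ consists of
$H_1$, the hexagon $L[a,b]+ab$, and the edges $ph$, $bq'$, $qh$ and $ap'$.
Taking $(c_0,c_1,c_3,c_4):=(a,b,q,p)$, we see that $G\in\G_3$.

\medskip
\noindent\textbf{Case 2: some chord ends at $p$ or $q$.}

By symmetry, assume that a chord ends at $p$. By~\eqref{eq:end}, $H_1$ is not
$K_2$ and $p$ is a junction. So the predecessor of $p$ on $L$ is a branch
vertex. It is not the end of a chord, by Lemma~\ref{lem:ear}(ii), and hence it
is $p'$. Thus all chords end at $p$. Their other ends lie on $L[q,q']$ at
positive even distances from $q$; let $t$ be the last of them. These ends
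divide $L[q,t]$ into even threads. So $p$ and $L[q,t]$ form a half biwheel
$H_0$, different from $K_2$, with hub $h_0:=p$ and corners $u_0:=q$ and
$v_0:=t$. The odd thread $L[t,q']$ is an edge. Hence $G$ consists of $H_0$,
$H_1$, and the edges $ph$, $tq'$, $qh$ and $pp'$; that is, $G\in\G_2$.
\end{proof}

\subsection{Main Theorem}

\begin{thm}\name{Planar Cycle-Extendable Irreducible Graphs}\label{thm:main}%
For a planar irreducible matching covered graph $G$, the following are
equivalent:
\begin{enumerate}[(i)]
\item $G$ is cycle-extendable;
\item for each even cycle $C$, every component of $G-V(C)$ has even order;
\item $G\in\{K_2\}\cup\G_0\cup\G_1\cup\G_2\cup\G_3$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds and $G\ne K_2$, then any planar
embedding of $G$ is a candidate, and (iii) follows from
Propositions~\ref{prop:prism} and~\ref{prop:junction}. Since $K_2$ has no
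cycle, Proposition~\ref{prop:converse} shows that (iii) implies (i).
\end{proof}

For bipartite planar graphs, the equivalence of (i) and (ii) was already
known; see~\cite{ZL}. We end with the case of minimum degree at least three,
which is the base of the induction in~\cite{DPDK} and is here a consequence.

\begin{cor}
A simple planar matching covered graph of minimum degree at least three is
cycle-extendable if and only if it is a wheel with an odd rim or a prism over
an odd cycle.
\end{cor}
\begin{proof}
Such a graph is irreducible. A member of the four families has no vertex of
degree two precisely when it belongs to $\G_0\cup\G_1$ and each of its half
biwheels is $K_2$.
\end{proof}

\end{document}
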